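\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[headings]{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ret}{Ret}
\newcommand{\free}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FE}{\mathcal{FE}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\FZ}{\mathcal{FZ}}
\newcommand{\Zmax}{\mathcal{Z}^{\mathrm{max}}}
\newcommand{\ffa}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\la}{\langle}
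\newcommand{\ra}{\rangle}

\title{Loxodromic elements and bounded subgroups for splitting complexes of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which subgroups of $\Out(F_n)$ have bounded orbits in the free and cyclic splitting complexes. A subgroup either contains a loxodromic element or virtually fixes a splitting of one of two explicit kinds. The same holds for the complex of splittings over subgroups of rank at most $k$, whose loxodromics we characterize by their laminations. All subgroups without loxodromics have a finite orbit in this complex if and only if $k\geq n-4$. We also classify the loxodromics when the ranks of the edge groups are unbounded. There the usual lamination criterion fails, and we give the correct one.
\end{abstract}

\maketitle

\section{Introduction}

The action of a mapping class group on the curve complex is understood both for elements and for subgroups. The loxodromic elements are the pseudo-Anosov classes \cite{MM}, and a subgroup that contains none of them virtually fixes a curve \cite{Iva}.

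Let $\free$ be a free group of rank $n\geq 3$. For $\Out(\free)$, the role of the curve complex is shared by several hyperbolic complexes. Among them are the free factor complex \cite{BF14}, the free splitting complex $\FS$ \cite{HM13}, and the cyclic and maximally-cyclic splitting complexes $\FZ$ and $\FZ^{\mathrm{max}}$ \cite{Man,Hor16a}. Both of the statements above have exact analogs for the free factor complex \cite{BF14,HM20,Hor16b}. For the splitting complexes, the loxodromic elements are known. Handel and Mosher \cite{HM19} proved that the loxodromics of $\FS$ are the outer automorphisms with a filling lamination. Gupta and Wigglesworth \cite{GW} proved that those of $\FZ^{(\mathrm{max})}$ are the ones with a $\mathcal{Z}^{(\mathrm{max})}$-filling lamination, and that any other loxodromic of $\FS$ has a periodic point in $\FZ^{(\mathrm{max})}$. In this paper we extend their theorem from cyclic edge groups to arbitrary ones, and from single automorphisms to arbitrary subgroups.

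Call a family $\E$ of subgroups of $\free$ \emph{admissible} if it contains the trivial group, is $\Aut(\free)$-invariant, and contains all free factors of its members. Examples are the family $\E_k$ of subgroups of rank at most $k$, the family $\E_\infty$ of finitely generated subgroups, and the family $\Zmax$ of trivial and maximal cyclic subgroups. The complex $\FE$ has a vertex for each one-edge splitting over $\E$ and a simplex for each finite set of pairwise compatible ones. Thus $\FE_0=\FS$ and $\FE_1=\FZ$. If $\E\subseteq\E_\infty$ then $\FE$ is connected; in general we keep only the component containing $\FS$. An isometry is \emph{loxodromic} if its stable translation length is positive. An attracting lamination is \emph{$\E$-filling} if no vertex group of a one-edge splitting over $\E$ carries a generic leaf, and \emph{filling} if it is $\E_0$-filling.

\begin{theorem}\label{thm:elements}
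Let $\E$ be an admissible family of bounded rank. An outer automorphism $\phi$ acts loxodromically on $\FE$ if and only if it has an $\E$-filling lamination. If $\Zmax\subseteq\E$ and $\phi$ has a filling lamination that is not $\E$-filling, then a power of $\phi$ fixes a vertex of $\FE$.
\end{theorem}

This contains the two theorems just quoted. For $n\geq4$, each $\FE_k$ has strictly fewer loxodromics than the previous one (Example~\ref{ex:strict}).

Our main result concerns subgroups, and to our knowledge it is new already for $\FS$ and $\FZ$. A subgroup with bounded orbits need not have a finite orbit \cite{HM19,GW}, and we show that there is only one reason for this. Call a splitting \emph{bifree} if its vertices are invariantly colored with two colors, adjacent vertices have different colors, and for each color there is a free splitting in which all vertex groups of that color are elliptic. The basic example is $A*B_1*B_2=(A*B_1)*_A(A*B_2)$.

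\begin{theorem}\label{thm:subgroups}
Let $\E$ be an admissible family of bounded rank that contains $\Zmax$ or equals $\E_0$. The following are equivalent for every subgroup $\Gamma\leq\Out(\free)$.
\begin{enumerate}
\item No element of $\Gamma$ acts loxodromically on $\FE$.
\item $\Gamma$ has bounded orbits in $\FE$.
\item A finite index subgroup of $\Gamma$ has an orbit of diameter at most $2$.
\item A finite index subgroup of $\Gamma$ fixes either a vertex of $\FE$, or a bifree splitting whose edge groups are nontrivial free factors of rank at most $n-4$.
\end{enumerate}
If these hold and some element of $\Gamma$ has a filling lamination, then $\Gamma$ virtually fixes a vertex of $\FE$.
\end{theorem}

The bound $n-4$ is optimal, so we can say exactly when $\FE_k$ behaves like the curve complex.

\begin{cor}\label{cor:threshold}
The following are equivalent for $k\geq 0$.
\begin{enumerate}
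\item $k\geq n-4$.
\item Every subgroup of $\Out(\free)$ contains a loxodromic of $\FE_k$ or virtually fixes a vertex.
\item Every element of $\Out(\free)$ is loxodromic on $\FE_k$ or has a periodic vertex.
\end{enumerate}
\end{cor}

One would like to remove the bound on ranks from Theorem~\ref{thm:elements}. The resulting statement is false, but it can be repaired. We call a lamination \emph{strongly $\E$-filling} if, for each segment of a generic leaf, the elements that translate the segment into the leaf generate a group with a finitely generated subgroup that is elliptic in no splitting over $\E$ (Definition~\ref{def:strong}).

\begin{theorem}\label{thm:general}
Let $\E$ be any admissible family.
\begin{enumerate}
\item An outer automorphism acts loxodromically on $\FE$ if and only if it has a strongly $\E$-filling lamination.
\item Every subgroup of $\Out(\free)$ either contains a loxodromic of $\FE$ or has bounded orbits.
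\item If $n\geq 4$, some outer automorphism has an $\E_\infty$-filling lamination and bounded orbits in $\FE_\infty$.
\end{enumerate}
\end{theorem}

The proofs are organized as follows. In Section~\ref{sec:boxes} we give a criterion for an automorphism to be loxodromic in terms of its action on $\partial\free$. It does not use the boundary of $\FZ$, on which the proof in \cite{GW} depends. In Section~\ref{sec:folding} we prove the converse by folding. In Section~\ref{sec:subgroups} we apply the criterion to a whole semigroup of automorphisms at once, and obtain a virtually invariant subgroup of $\free$ and then a virtually invariant splitting. Section~\ref{sec:examples} contains the examples.

Earlier alternatives for subgroups \cite{HM20,Hor14,Hor16b,GH} end with a virtually invariant free factor. This does not decide whether orbits in a splitting complex are bounded, since the stabilizer of a free factor may contain loxodromics; these alternatives are our starting point. Our return groups are close relatives of the stabilizers of the transverse coverings in \cite{GW} and of the overlap protoforests in \cite{HM25}, where a quantitative version of \cite{HM19} is proved for free products. The use of nested pairs of boundary sets to measure distance goes back to annulus systems \cite{Bow,BF10}.

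\section{Preliminaries}

\subsection{Splittings}
A \emph{tree} is a simplicial tree on which $\free$ acts without inversions, and $\free_x$ is the stabilizer of a vertex or edge $x$. A \emph{splitting} is a minimal tree that is not a point, up to equivariant homeomorphism. It is an \emph{$\E$-splitting} if its edge stabilizers are in $\E$. Two splittings are \emph{compatible} if some tree collapses onto both. We write $\Phi,\Psi$ for automorphisms and $\phi,\psi$ for their outer classes. The splitting $\psi T$ is $T$ with the action precomposed by $\Psi^{-1}$.

From now on $\E$ is admissible. A subgroup is \emph{$\E$-elliptic} if it fixes a vertex of some $\E$-splitting, and \emph{$\E$-filling} otherwise. For $\E$-splittings $T,T'$ with any number of edges, $d(T,T')$ is the least length of a chain of $\E$-splittings from $T$ to $T'$ in which consecutive terms are compatible. Passing to one-edge collapses shows that $d$ restricts to the path metric on the vertices of $\FE$. Collapse maps restrict to minimal subtrees, so when measuring distances we identify a tree without a global fixed point with its minimal subtree.

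\subsection{Subgroups of free groups}
Let $X$ be the universal cover of a marked graph, and write $X_C$ for the minimal subtree of a nontrivial subgroup $C$. We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item Vertex stabilizers of a tree with trivial edge stabilizers are free factors. If $A$ is a free factor of $\free$, then $A\cap C$ is a free factor of $C$ for every subgroup $C$.
\item The vertex groups of a one-edge splitting over a group of rank $k$ have rank at most $n+k$, by an Euler characteristic count.
\item If $C\neq1$ is finitely generated, the number of cosets $gC$ for which $gX_C$ contains a given edge is at most the number of edges of $X_C/C$. So $C$ has finite index in its normalizer. Also, in an $\E_\infty$-splitting the number of edges fixed by a nontrivial element is bounded.
\item A finitely generated subgroup $K$ has only finitely many \emph{algebraic extensions}, that is, subgroups $L\geq K$ such that no proper free factor of $L$ contains $K$ \cite{Tak,KM}.
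\end{enumerate}
Fix a nonprincipal ultrafilter $\omega$ on $\mathbb{N}$. The words ``almost all'' refer to $\omega$.

\begin{lemma}\label{lem:limit}
Let $C_i$ be subgroups of bounded rank. Then $C_\omega=\{g: g\in C_i\text{ for almost all }i\}$ is a free factor of $C_i$ for almost all $i$.
\end{lemma}

\begin{proof}
Let $K\leq C_\omega$ be finitely generated. The smallest free factor of $C_i$ containing $K$ is an algebraic extension of $K$. By (S4) it equals a fixed group $\overline K$ for almost all $i$, and $\overline K\leq C_\omega$. Choose $K$ with $\rk\overline K$ maximal. If $K\leq L\leq C_\omega$ and $L$ is finitely generated, then $\overline K$ is a free factor of $\overline L$, so $\overline K=\overline L$. Hence $C_\omega=\overline K$.
\end{proof}

The next lemma is a form of the unfolding theorems of Diao--Feighn and Touikan \cite{DF,Tou}. It shows that $\FE$ is connected when $\E\subseteq\E_\infty$.

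\begin{lemma}\label{lem:unfold}
A one-edge $\E$-splitting $T$ over a group of finite rank $k$ is within distance $k$ of a free splitting.
\end{lemma}

\begin{proof}
Assume $k\geq1$, and write $X_\eta$ for the minimal subtree in $X$ of the stabilizer of an edge $\eta$ of $T$. Choose an edge $a$ of some $X_\eta$. By (S3), only finitely many $\eta$ satisfy $a\subset X_\eta$. So some vertex $v$ of $T$ is incident to exactly one of them, say $\epsilon$. Collapse all edges of $X$ outside $\free_v a$ to get an $\free_v$-tree $D$. For $\eta$ incident to $v$, let $D_\eta$ be the image of $X_\eta$. Each edge of $D$ lies in exactly one $D_\eta$, and $D_\eta$ is a point unless $\eta\in\free_v\epsilon$.

Let $D'$ be the bipartite tree on the vertices of $D$ and the set $\free_v\epsilon$, in which $w$ is joined to $\eta$ when $w\in D_\eta$. Refine $T$ at $v$ by $D'$, attaching each $\eta\in\free_v\epsilon$ at the vertex $\eta$ and every other $\eta$ at the point $D_\eta$. The new edge groups are vertex groups of the free splittings $D_\eta$ of $\free_\eta$, so they belong to $\E$ and have rank less than $k$. Any second edge at $v$ is attached at a different point from $\epsilon$, so some new edge lies in the minimal subtree. Collapsing all other orbits gives a splitting compatible with $T$, and we conclude by induction.
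\end{proof}

\subsection{Blowing up}\label{sec:blowup}
Let $Q$ be a tree, $W$ a nonempty invariant set of vertices, and $T$ a splitting. Suppose the edges $a$ of $Q$ are equivariantly labeled by vertices $p(a)$ of $T$, so that at each vertex outside $W$ all edges have the same label. Then
\[
(W\times T)\ \cup\ \bigcup_a a\times\{p(a)\}\ \subset\ Q\times T
\]
is a tree that collapses onto $Q$. Collapsing the edges $a\times\{p(a)\}$ instead gives a tree $Q[W,p]$. Its edges are the pairs $(x,\epsilon)$ with $x\in W$ and $\epsilon$ an edge of $T$, with stabilizers $\free_x\cap\free_\epsilon$. It maps equivariantly to $T$, so it has no global fixed point.

\begin{lemma}\label{lem:bifree}
A subgroup $\Gamma$ that fixes a bifree splitting $S$, preserving its colors, has an orbit of diameter at most $2$ in $\FS$.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ be the color classes, and choose equivariant maps $q_i$ from $W_i$ to the vertices of a free splitting. Let $p_i$ label each edge by the $q_i$-image of its endpoint in $W_i$. Then $R_1=S[W_1,p_2]$ and $R_2=S[W_2,p_1]$ have trivial edge stabilizers. For $\gamma\in\Gamma$, the tree $\gamma R_1$ also comes from blowing up $S$ at $W_1$. Blowing up at $W_1$ and $W_2$ simultaneously gives a common refinement of $\gamma R_1$ and $R_2$. So every $\Gamma$-translate of a one-edge collapse of $R_1$ is compatible with $R_2$.
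\end{proof}

\subsection{Lines and laminations}\label{sec:lam}
We refer to \cite{BFH} for relative train tracks and attracting laminations. A \emph{line} is an unordered pair of distinct points of $\partial\free$, and we regard a lamination as an $\free$-invariant set of lines. For a finite edge path $\sigma$ in $X$, let $[\sigma]$ be the open set of lines containing $\sigma$.

Let $\Lambda$ be an attracting lamination of $\phi$. After passing to a power, $\phi$ has an improved relative train track representative on a marked graph $G$, and $\Lambda$ corresponds to an exponentially growing stratum $H_r$. Take $X$ to be the universal cover of $G$. After a further power, there are a lift $f\colon X\to X$, associated to a representative $\Phi$, and an edge $e$ over $H_r$ such that $f(e)$ contains $e$ in its interior, with the same orientation, and crosses a lift of every edge of $H_r$. The tightened paths $\sigma_m=f^m_\#(e)$ increase to a generic leaf $\ell=\Phi\ell$, which is birecurrent and not periodic. We need two properties from \cite[\S3.1]{BFH}, the second of which comes from bounded cancellation.
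\begin{enumerate}[label=(L\arabic*)]
\item If an edge $a$ over $H_r$ lies in $\ell$, then $f^m_\#(a)\subset\ell$ for all $m$.
\item For large $j$, the set $\alpha=[\sigma_j]$ satisfies $\Phi\alpha\subseteq\alpha$, and the sets $\Phi^m\alpha$ form a neighborhood basis of $\ell$.
\end{enumerate}
When $H_r$ is the top stratum, let $R$ be the free splitting obtained from $X$ by collapsing the edges over $G_{r-1}$. After reparametrizing edges, $f$ induces a map $f\colon R\to R$ whose iterates are injective on edges.

\begin{definition}\label{def:strong}
The \emph{return group} of a line $\ell$ to a neighborhood $U$ is $\Ret(\ell,U)=\la g:\ell\in gU\ra$. The lamination $\Lambda$ is \emph{strongly $\E$-filling} if every return group of a generic leaf contains a finitely generated $\E$-filling subgroup.
\end{definition}

The choice of generic leaf does not matter. Indeed, let $U$ be an open neighborhood of another generic leaf $\ell'$, and translate $\ell$ into $U$. If $\ell\in g_1U\cap\dots\cap g_sU$, then some translate $h\ell'$ lies in $U$ and in every $g_iU$. So $\Ret(\ell',U)$ contains $h^{-1}$ and $h^{-1}g_i$, hence every $g_i$.

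Put $K_\Lambda=\Ret(\ell,[e])$. By (L1),
\begin{equation}\label{eq:ret}
\Phi^j(K_\Lambda)\leq\Ret(\ell,[\sigma_j])\leq K_\Lambda .
\end{equation}
So $\Lambda$ is strongly $\E$-filling if and only if $K_\Lambda$ has a finitely generated $\E$-filling subgroup. By birecurrence, both ends of $\ell$ are limits of elements of any given return group. Hence a finitely generated group that contains a return group carries $\ell$.

\begin{lemma}\label{lem:strong}
If a finitely generated vertex group of a splitting $T$ carries $\ell$, then $\Ret(\ell,[\sigma_j])$ is elliptic in $T$ for some $j$. If $\E$ has bounded rank, then $\Lambda$ is $\E$-filling if and only if it is strongly $\E$-filling.
\end{lemma}

\begin{proof}
Suppose $\free_x$ is finitely generated and carries $\ell$. Let $Q_j$ be the set of $y\in\free x$ with $\sigma_j\subset X_{\free_y}$. These sets are finite by (S3), nonempty and decreasing, so they are constant from some $j$ on. If $g\sigma_j\subset\ell$, then $g\sigma_j\subset\sigma_m$ for some $m\geq j$, and so $Q_j=Q_m\subseteq gQ_j$. Thus $\Ret(\ell,[\sigma_j])$ preserves the finite set $Q_j$ and is elliptic. With (S2), this shows that strongly $\E$-filling implies $\E$-filling.

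Conversely, suppose $K_\Lambda$ is an increasing union of finitely generated groups, the $i$-th of which lies in a vertex group $V_i$ of a one-edge $\E$-splitting. The $V_i$ have bounded rank by (S2). By Lemma~\ref{lem:limit}, $K_\Lambda\leq V_\omega\leq V_i$ for some $i$, and this $V_i$ carries $\ell$.
\end{proof}

\section{A criterion for loxodromics}\label{sec:boxes}

A \emph{half-tree} of a tree $T$ is a component $\h$ of the complement of the midpoint of an edge. Its \emph{shadow} is the set of $\xi\in\partial\free$ such that, for every $x\in T$ and every sequence $g_i\to\xi$, we have $g_ix\in\h$ for large $i$. Taking shadows is equivariant and preserves inclusion and disjointness. Pulling a half-tree back under a collapse map does not change its shadow. In a free splitting, the two shadows of an edge partition $\partial\free$ into nonempty clopen sets.

\begin{definition}
A \emph{box} is an unordered pair $\alpha=\{A,B\}$ of disjoint nonempty clopen subsets of $\partial\free$. We identify it with the set of lines joining $A$ to $B$. An edge \emph{cuts} $\alpha$ if one of its shadows contains $A$ and the other contains $B$, and a splitting cuts $\alpha$ if one of its edges does. A splitting \emph{respects} $\alpha$ if each of its edges has a shadow containing $A$ or $B$.
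\end{definition}

Both properties pass to translates of $\alpha$ and to smaller boxes. A finite edge path $\sigma$ in any free splitting defines a box $[\sigma]$, made of the outer shadows of its first and last edges. In $X$ this agrees with our earlier notation.

\begin{lemma}\label{lem:box}
Let $\alpha$ be a box and $T$ a splitting.
\begin{enumerate}
\item If $T$ cuts $\alpha$, then every splitting compatible with $T$ respects $\alpha$.
\item To each box $\alpha$ that $T$ respects but does not cut, one can assign a vertex $p(\alpha)$ of $T$, so that $p(g\alpha)=gp(\alpha)$, and $p(\beta)=p(\alpha)$ whenever $\beta\subseteq\alpha$ is also not cut.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a common refinement, every edge has a half-tree that contains one of the two half-trees of the cutting edge.

(2) Consider the half-trees whose shadow contains $A$ or $B$. Every edge bounds one of them. No two are disjoint, since otherwise $T$ would cut $\alpha$. So they orient the edges of $T$ toward either a vertex or an end.

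In the second case there is a nested sequence of half-trees with empty intersection whose shadows all contain $A$, say. If $T$ is a free action, the shadows shrink to a point, which is impossible as $A$ is open. Otherwise some nontrivial elliptic element has a conjugate $g$ with $\lim g^i\in A$. A fixed point of $g$ then lies in all these half-trees, which is also impossible.

Let $p(\alpha)$ be the vertex to which the edges point. It depends equivariantly on $\alpha$, and a smaller box that is not cut defines the same orientation.
\end{proof}

Let $\alpha=[\sigma]$ for a path $\sigma$ in $X$. For $\Psi\in\Aut(\free)$ with $\Psi\alpha\subseteq\alpha$, define
\[
K(\Psi)=\la g\in\free:\Psi\alpha\subseteq g\alpha\ra .
\]
Only finitely many edges of $X$ cut a given box, and the edges of $g\sigma$ cut $\Psi\alpha$ whenever $\Psi\alpha\subseteq g\alpha$. So $K(\Psi)$ is finitely generated.

\begin{proposition}\label{prop:criterion}
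If $K(\Psi)$ is $\E$-filling, then $\psi$ acts loxodromically on $\FE$.
\end{proposition}

\begin{proof}
For $m\in\mathbb{Z}$, let $\mathcal C_m$ be the set of $\E$-splittings that cut $\Psi^m\alpha$, so that $\psi\mathcal C_m=\mathcal C_{m+1}$. Let $T$ be an $\E$-splitting compatible with a member of $\mathcal C_0$. Then $T$ respects $\alpha$. If $T$ did not cut $\Psi\alpha$, then for each $g$ with $\Psi\alpha\subseteq g\alpha$ we would have
\[
gp(\alpha)=p(g\alpha)=p(\Psi\alpha)=p(\alpha),
\]
and $K(\Psi)$ would be elliptic in $T$. So $T\in\mathcal C_1$. By equivariance, the $1$-neighborhood of $\mathcal C_m$ lies in $\mathcal C_{m+1}$ for all $m$.

Let $E_m$ be the finite set of edges of $X$ that cut $\Psi^m\alpha$, and choose $g\neq1$ with $\Psi\alpha\subseteq g\alpha$. Then $E_{m+1}\supseteq E_m\cup\Psi^m(g)E_m$, so $|E_{m+1}|>|E_m|$ unless $E_m$ is empty. Hence $X\notin\mathcal C_{-M}$ for some $M$. On the other hand $X\in\mathcal C_0$, so $\psi^{-j}X\in\mathcal C_{-j}$. Therefore $d(X,\psi^{-j}X)>j-M$ for all $j\geq M$.
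\end{proof}

\begin{cor}\label{cor:lox}
If $\phi$ has a strongly $\E$-filling lamination, then $\phi$ acts loxodromically on $\FE$.
\end{cor}

\begin{proof}
Take $\alpha$ as in (L2). Then $\Ret(\ell,\alpha)$ is the increasing union of the groups $K(\Phi^m)$, so one of them is $\E$-filling.
\end{proof}

\section{Folding}\label{sec:folding}

\subsection{An upper bound on distance}

\begin{lemma}\label{lem:short}
Let $h\colon R\to R'$ be an equivariant map of free splittings that sends vertices to vertices and is injective on edges. Suppose $R$ has at most $q$ orbits of vertices. Let $e$ be an edge of $R'$, and let $p$ be an equivariant map from $\free e$ to the vertices of an $\E$-splitting $T$. Assume that, for each edge $a$ of $R$, the map $p$ is constant on the translates of $e$ contained in $h(a)$. Then $d(R,R')\leq 3qn+1$.
\end{lemma}

\begin{proof}
Subdivide $R$ so that $h$ is simplicial. Collapse the edges of $R'$ outside $\free e$ and their preimages in $R$. Factor the resulting simplicial map as a sequence of Stallings folds $Q_0\to Q_1\to\dots\to Q_s$, each of which equivariantly identifies two adjacent edges in different orbits. All the $Q_i$ have trivial edge stabilizers. Consecutive ones are compatible, because folding halfway gives a common refinement.

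Label the edges of $Q_i$ by pulling back $p$, and let $W_i$ be the image in $Q_i$ of the original vertex set of $R$. At each vertex outside $W_i$ all edges have the same label. For $i=0$ this is the hypothesis. It persists under folds, since two vertices identified by a fold are incident to edges with a common label. So $T_i=Q_i[W_i,p]$ is defined and compatible with $Q_i$. By (S1), its edge groups are free factors of edge groups of $T$, and hence lie in $\E$.

The fold induces a simplicial map $T_i\to T_{i+1}$. If $W_i\to W_{i+1}$ is injective, this map is bijective on edges, so it is an isomorphism. Otherwise two orbits merge or a vertex stabilizer grows. The stabilizers are proper free factors, so the integer
\[
\sum_{x\in W_i/\free}(n-\rk\free_x)\ \in\ [1,qn],
\]
which never increases, drops in this case. Thus the indices fall into at most $qn$ intervals on which $T_i$ is constant. On each of them the $Q_i$ have diameter at most $2$. This gives $d(Q_0,Q_s)\leq 3qn-1$.
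\end{proof}

\begin{proposition}\label{prop:bounded}
If $\phi$ has a filling lamination $\Lambda$ that is not strongly $\E$-filling, then $\phi$ has bounded orbits in $\FE$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{sec:lam}. As $\Lambda$ is filling, $H_r$ is the top stratum. Fix $m\geq1$. The group $\la g:ge\subset\sigma_{m+1}\ra$ is a finitely generated subgroup of $K_\Lambda$, so it fixes a vertex $x$ of some $\E$-splitting. Set $p(ge)=gx$. Regard $f^m$ as an equivariant map $\phi^mR\to R$. Every edge of $R$ has a translate in $f(e)$, so its image under $f^m$ lies in a translate of the image of $\sigma_{m+1}$ in $R$. Lemma~\ref{lem:short} therefore applies, and bounds $d(\phi^mR,R)$ independently of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1) and of the first statement of Theorem~\ref{thm:elements}]
If $\phi$ has no filling lamination, then it has bounded orbits in $\FS$ by \cite[Theorem 1.1]{HM19}, and hence in $\FE$. With Proposition~\ref{prop:bounded}, this shows that $\phi$ has bounded orbits unless it has a strongly $\E$-filling lamination. In that case it is loxodromic by Corollary~\ref{cor:lox}. For families of bounded rank, apply Lemma~\ref{lem:strong}.
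\end{proof}

\subsection{Fold paths}
This subsection is needed only for Theorem~\ref{thm:general}(2). Let $\FS'$ be the $1$-skeleton of the barycentric subdivision of $\FS$; its vertices are all the free splittings. Handel and Mosher \cite{HM13} prove that $\FS'$ is hyperbolic, and that any two vertices are uniformly close to the ends of a \emph{fold path} $R_0\to\dots\to R_N$. Fold paths are uniform reparametrized quasigeodesics whose consecutive terms are at distance at most $2$. Each map $R_i\to R_j$ is injective on natural edges and has at least three gates at each natural vertex. (Natural vertices are those of valence at least three, and a gate is a maximal set of directions with the same image.) In particular it sends natural vertices to natural vertices.

As in \cite{Man}, we use the criterion of Kapovich and Rafi \cite[Proposition 2.5]{KR}. Suppose a connected graph is the image of a hyperbolic graph under a Lipschitz map that is onto on vertices. Suppose also that geodesics whose endpoints have equal or adjacent images have uniformly bounded images. Then the target is hyperbolic and the map coarsely preserves alignment.

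\begin{proposition}\label{prop:aligned}
Let $\mathcal Y$ be the graph whose vertices are the free splittings, with $R,R'$ adjacent when $d(R,R')\leq12n^2$. Then $\mathcal Y$ embeds quasi-isometrically in $\FE$, it is hyperbolic, and the map $\FS'\to\mathcal Y$ coarsely preserves alignment.
\end{proposition}

By Lemma~\ref{lem:unfold}, it follows that $\FE$ itself is hyperbolic when $\E$ has bounded rank.

\begin{proof}
We claim that the indices of a fold path are covered by $d(R_0,R_N)+1$ intervals, on each of which the path has $d$-diameter at most $12n^2$. The claim bounds the $\mathcal Y$-diameter of the path linearly in $d(R_0,R_N)$. This gives the quasi-isometric embedding and the hypothesis of the Kapovich--Rafi criterion.

For a natural edge $a$ of $R_i$, let $\beta(a)$ be the box of its image in $R_N$, and call it an $i$-box. If $a$ maps over the natural edge $e$ of $R_j$, then $\beta(a)\subseteq\beta(e)$. For an $\E$-splitting $T$, let $u(T)$ be the largest $i$ such that $T$ cuts some $i$-box, and let $v(T)$ be the largest $i$ such that $T$ respects some $i$-box. Use the value $-1$ if there is no such $i$. Then $u(R_N)=N$, and $u(T)\leq v(T')$ for compatible $T,T'$ by Lemma~\ref{lem:box}(1).

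Suppose $u(T)<i\leq j=v(T)$, and let $e$ be a natural edge of $R_j$ whose box $T$ respects. Put $p(ge)=p(g\beta(e))$. If a natural edge $a$ of $R_i$ maps over $ge$, then $p(ge)=p(\beta(a))$ by Lemma~\ref{lem:box}(2). There are at most $2n-2$ orbits of natural vertices, so Lemma~\ref{lem:short} gives $d(R_i,R_j)\leq6n^2$. Thus the path has diameter at most $12n^2$ on $(u(T),v(T)]$.

Next let $j=u(R_0)$, and suppose the natural edge $\epsilon$ of $R_0$ cuts $\beta(e)$ for a natural edge $e$ of $R_j$. Suppose that a natural edge $a\neq\epsilon$ of $R_0$ maps over $e$. Using the three gates, extend $a$ to a line that avoids $\epsilon$ and embeds in $R_N$. This line belongs to $\beta(e)$ and has both ends in the same shadow of $\epsilon$, a contradiction. So the midpoint of $e$ has a single preimage in $R_0$, and hence in every $R_i$ with $i\leq j$. These $R_i$ therefore have a common one-edge collapse, and the path has diameter at most $2$ on $[0,u(R_0)]$.

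Finally, let $R_N=T_0,\dots,T_m=R_0$ be a shortest chain of compatible $\E$-splittings. The intervals $(u(T_s),u(T_{s-1})]\subseteq(u(T_s),v(T_s)]$ and $[0,u(R_0)]$ cover $[0,N]$.
\end{proof}

\section{Subgroups without loxodromic elements}\label{sec:subgroups}

A proper free factor system is \emph{sporadic} if it is the system of vertex groups of a one-edge free splitting, and it then determines that splitting. An outer automorphism preserving a free factor system $\ffa$ is \emph{fully irreducible relative to $\ffa$} if no power preserves a proper free factor system strictly containing $\ffa$.

\begin{theorem}[{\cite{HM20}, \cite[Theorem 1]{GH}}]\label{thm:GH}
Let $\Gamma\leq\Out(\free)$, and let $\ffa$ be maximal among the proper free factor systems with finite $\Gamma$-orbit. If $\ffa$ is not sporadic, then $\Gamma$ contains an element that is fully irreducible relative to $\ffa$.
\end{theorem}

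In \S\ref{sec:invariant} and \S\ref{sec:simple} we assume that $\Gamma$ preserves a nonsporadic system $\ffa$ and that $\phi\in\Gamma$ is fully irreducible relative to $\ffa$. After passing to a power, represent $\phi$ by an improved relative train track map in which a filtration element realizes $\ffa$ \cite[Theorem 5.1.5]{BFH}. If $H_r$ is the top stratum, then $G_{r-1}$ also realizes $\ffa$. As $\ffa$ is not sporadic, $H_r$ is not a single edge, so it is exponentially growing. Let $\Lambda$ be its lamination, and take $\Phi,f,e,\ell,\alpha$ and $R$ as in \S\ref{sec:lam}. The nontrivial vertex stabilizers of $R$ are the subgroups whose conjugacy classes form $\ffa$.

A line is \emph{attracted} to $\Lambda$ if suitable translates of its images under $\Phi^m$ converge to $\ell$ as $m\to\infty$.

\begin{theorem}[Weak attraction {\cite[Theorem 6.0.1]{BFH}}]\label{thm:WAT}
Every birecurrent line not carried by $\ffa$ is attracted to $\Lambda$, except for the generic leaves of one lamination $\Lambda^-$ and possibly the translates of one periodic line.
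\end{theorem}

In \cite{BFH} the unattracted lines other than leaves of $\Lambda^-$ are described as concatenations of paths in $G_{r-1}$ and copies of a Nielsen path $\rho$. If $H_r$ is geometric, then $\rho$ is a loop based outside $G_{r-1}$, and it gives the periodic line. Otherwise these lines are carried by a proper $\phi$-invariant free factor system containing $\ffa$ \cite[Part III, Theorem F]{HM20}, which must be $\ffa$.

\subsection{An invariant subgroup}\label{sec:invariant}

\begin{proposition}\label{prop:V}
Suppose $\E$ has bounded rank and $\Gamma$ contains no loxodromic of $\FE$. Then $\ell$ is carried by a finitely generated $\E$-elliptic subgroup $V$ whose conjugacy class has finite $\Gamma$-orbit.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the monoid of all $\Psi\in\Aut(\free)$ with $\psi\in\Gamma$ and $\Psi\alpha\subseteq\alpha$. If $\Psi'\alpha\subseteq g\alpha$, then $\Psi\Psi'\alpha\subseteq\Psi(g)\Psi\alpha\subseteq\Psi(g)\alpha$. Since also $\Psi\Psi'\alpha\subseteq\Psi\alpha$, we get
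\begin{equation}\label{eq:cocycle}
K(\Psi\Psi')\ \geq\ \la K(\Psi),\ \Psi(K(\Psi'))\ra\qquad(\Psi,\Psi'\in\Sigma).
\end{equation}
By Proposition~\ref{prop:criterion}, each $K(\Psi)$ is $\E$-elliptic. Let $\rho(\Psi)$ be the least rank of an $\E$-elliptic subgroup containing $K(\Psi)$, and let $\V(\Psi)$ be the set of such subgroups of that rank. The function $\rho$ is bounded by (S2). By minimality of rank, the members of $\V(\Psi)$ are algebraic extensions of $K(\Psi)$, so $\V(\Psi)$ is finite.

Among the elements of $\Sigma$ with $\rho$ maximal, choose $\Psi_0$ with $|\V(\Psi_0)|$ minimal, and put $\V=\V(\Psi_0)$. Let $\Psi\in\Sigma$. By \eqref{eq:cocycle}, $K(\Psi_0\Psi\Psi_0)$ contains both $K(\Psi_0)$ and its image under $\Psi_0\Psi$. Hence $\rho(\Psi_0\Psi\Psi_0)=\rho(\Psi_0)$ and
\[
\V(\Psi_0\Psi\Psi_0)\ \subseteq\ \V\cap\Psi_0\Psi(\V).
\]
By the choice of $\Psi_0$, these three sets are equal. Taking $\Psi=1$ shows that $\Psi_0$ preserves $\V$. It follows that every $\Psi\in\Sigma$ does.

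Let $V\in\V$. Then $\Psi_0(V)$ belongs to $\V(\Psi_0\Psi\Psi_0)$, so it contains $\Psi_0(K(\Psi))$ by \eqref{eq:cocycle}. Thus $V$ contains every $K(\Psi)$. In particular it contains $\Ret(\ell,\alpha)=\bigcup_mK(\Phi^m)$, and it carries $\ell$.

It remains to show that the stabilizer $\Gamma'\leq\Gamma$ of the finite set of conjugacy classes of members of $\V$ has finite index. It contains $\phi$. Suppose $\gamma\in\Gamma$ has a representative $\Theta$ with $\Theta\ell\in\alpha$. Then $\Theta\Phi^m\in\Sigma$ for large $m$ by (L2), so $\gamma\in\Gamma'$. Consequently $\Gamma'$ contains every $\gamma$ that preserves $\Lambda$, and every $\gamma$ whose representatives take $\ell$ to a line attracted to $\Lambda$. The images of $\ell$ are birecurrent, not periodic and not carried by $\ffa$. So by Theorem~\ref{thm:WAT} all remaining $\gamma$ satisfy $\gamma\Lambda=\Lambda^-$, and they lie in one coset of the stabilizer of $\Lambda$. Thus $[\Gamma:\Gamma']\leq2$.
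\end{proof}

\subsection{When $V$ is a free factor}\label{sec:simple}

\begin{lemma}\label{lem:growth}
If $x\neq x'$ are vertices of $R$ with nontrivial stabilizers, then $d_R(f^mx,f^mx')\to\infty$.
\end{lemma}

\begin{proof}
Choose nontrivial $g\in\free_x$ and $g'\in\free_{x'}$. The axis of $gg'$ is not carried by $\ffa$. After replacing $g$ by a high power, it is not the exceptional periodic line of Theorem~\ref{thm:WAT}. So there are conjugates $h_m$ of $\Phi^m(gg')$ whose axes converge to $\ell$. The translation length of $h_m$ in $R$ is at most $2d_R(f^mx,f^mx')$. If this were bounded along a subsequence, then $h_me$ would eventually lie in a fixed finite set of edges of $\ell$. Then $h_m$ would take some value infinitely often, and $\ell$ would be periodic.
\end{proof}

\begin{proposition}\label{prop:simple}
Suppose $\Gamma$ preserves the conjugacy class of a proper free factor $V$ that carries $\ell$. Then $\Gamma$ fixes either a free splitting, or a bifree splitting whose edge groups are nontrivial free factors of rank at most $n-4$.
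\end{proposition}

\begin{proof}
If $\rk V=n-1$, then $V$ determines an invariant free splitting, so assume $\rk V\leq n-2$. Let $R_V$ be the image of $X_V$ in $R$. Since $V$ is malnormal, there is a bound on the diameters of $X_V\cap gX_V$ and $R_V\cap gR_V$ for $g\notin V$. In particular $V$ is the only one of its conjugates to carry $\ell$, so $\Phi(V)=V$.

\emph{Step 1: a $\phi$-invariant splitting.} Every edge of $R$ lies on some translate $g\ell$, and we give it the label $gV$. This is well defined. Indeed, if $\ell$ and $g\ell$ share an edge of $R$, then by (L1) the lines $\ell$ and $\Phi^m(g)\ell$ share a long segment for large $m$. So $\Phi^m(g)\in V$, and $g\in V$. An edge with label $gV$ lies in $gR_V$, and $f$ maps it to a path whose edges have label $\Phi(g)V$.

Call a maximal subtree whose edges all have the same label a \emph{piece}. There is more than one piece because $V\neq\free$. Let $S$ be the bipartite tree whose vertices are the pieces $Y$ and the vertices $x$ of $R$ that lie in at least two pieces, with an edge $(x,Y)$ when $x\in Y$. The pieces in an invariant subtree of $S$ form an invariant subtree of $R$, so $S$ is minimal. If $Y$ has label $gV$, then the stabilizer of $(x,Y)$ is $\free_x\cap gVg^{-1}$, which is a free factor.

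The map $f$ induces a simplicial map $f_S\colon S\to S$ with $f_S(gz)=\Phi(g)f_S(z)$. It is onto by minimality, so some power $f_S^m$ preserves each orbit of edges. Then $\Phi^m$ sends the stabilizer of each edge into the stabilizer of its image. These are free factors of equal rank, so they coincide. Hence $f_S$ is injective on edges and is an isomorphism.

The groups in $\ffa$ are elliptic in $S$. An edge of $S$ with trivial stabilizer would therefore give a $\phi$-periodic sporadic system containing $\ffa$, contrary to our assumptions. So all edge stabilizers of $S$ are nontrivial, and Lemma~\ref{lem:growth} applies to the vertices $x$ of $S$.

\emph{Step 2: each label occurs on only one piece.} Let $Y_0$ be the piece containing $\ell$. The pieces with label $V$ are the translates $vY_0$ with $v\in V$. Suppose $vY_0\neq Y_0$, and let $Y_0,x,Y_1,x',\dots,vY_0$ be the geodesic in $S$. The label $gV$ of $Y_1$ differs from $V$, so $Y_1\neq vY_0$ and the vertex $x'$ does occur. Apply $f_S^m$, which fixes $Y_0$. The segment $[f^mx,f^mx']$ lies between $Y_0$ and $\Phi^m(v)Y_0$, so it lies in $R_V$. It also lies in $f_S^m(Y_1)\subset\Phi^m(g)R_V$. Its length is therefore bounded, which contradicts Lemma~\ref{lem:growth}.

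\emph{Step 3: $\Gamma$ fixes $S$.} By Step 2, taking stabilizers identifies the pieces with the conjugates of $V$. If a nontrivial element of $\free_x$ preserves a piece, then the piece contains $x$, because $x$ is the only fixed point of that element in $R$. So $S$ has the following description. Its vertices are the conjugates of $V$, together with those groups of $\ffa$ that meet at least two conjugates of $V$ nontrivially. Two vertices of different types are adjacent when they meet nontrivially. This depends only on $\ffa$ and the conjugacy class of $V$. So $S$ is $\Gamma$-invariant, and it is bifree.

\emph{Step 4: the rank bound.} Let $C=\free_x\cap V$ be the stabilizer of an edge $(x,Y_0)$. It is a free factor of $V$, and $C\neq V$ since $V$ carries $\ell$. Suppose $V=C*\la t\ra$. For some $g$ and $m\geq1$, the map $f'=gf^m$ fixes this edge. The associated automorphism $\Phi'$ preserves $V$ and $C$, so $(\Phi')^j(t)\in Ct^{\pm1}C$ for all $j$. Then $(f')^j$ fixes $x$ and sends $tx\neq x$ to a vertex at the same distance from $x$. This contradicts Lemma~\ref{lem:growth}. Hence $\rk C\leq\rk V-2\leq n-4$.
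\end{proof}

\subsection{When $V$ lies in no proper free factor}
We use two results. The first is Guirardel's approximation theorem \cite[Theorem 1]{Gui}, in the form recorded in \cite[Proposition 4.3]{Sol}: a finitely generated subgroup that fixes a point in a very small $\mathbb{R}$-tree is $\Zmax$-elliptic. Here very small means that the action is minimal and nontrivial, arc stabilizers are in $\Zmax$, and tripod stabilizers are trivial.

The second is the canonical JSJ decomposition \cite[Theorem 9.5]{GL}. Suppose $V$ lies in no proper free factor, and let $\Out(\free;V)$ be the stabilizer of its conjugacy class. Then there is an $\Out(\free;V)$-invariant tree $J$, possibly a point, with infinite cyclic edge groups and with $V$ elliptic. Each edge joins a vertex with maximal cyclic stabilizer to a vertex with noncyclic stabilizer. Each noncyclic vertex group is either elliptic in all cyclic splittings in which $V$ is elliptic, or is a surface group that meets the conjugates of $V$ only in boundary subgroups.

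\begin{proposition}\label{prop:rigid}
Suppose $\Zmax\subseteq\E\subseteq\E_\infty$. Let $V$ be a finitely generated noncyclic $\E$-elliptic subgroup that lies in no proper free factor. Then $\Out(\free;V)$ has a finite orbit of vertices in $\FE$.
\end{proposition}

\begin{proof}
\emph{Case 1: $V$ is elliptic in a $\Zmax$-splitting $T$.} In $J$, identify any two edges that differ by an element of the stabilizer of a common cyclic vertex. In the quotient graph of groups, this replaces each edge group by the maximal cyclic group containing it and amalgamates that group to the adjacent noncyclic vertex group. The result is an invariant tree $J'$ with edge groups in $\Zmax$. It suffices to show that $J'$ has no global fixed point, as the one-edge collapses of its minimal subtree then form a finite invariant set.

A noncyclic group fixes at most one vertex of $J'$. If $J$ has a surface vertex, then $V$ and the surface group fix different vertices, and we are done. Otherwise every vertex group of $J$ is elliptic in $T$. A nontrivial element has the same fixed points in $T$ as its roots. So every vertex group of $J'$ is also elliptic in $T$, and none is equal to $\free$.

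\emph{Case 2: $V$ is not $\Zmax$-elliptic.} Choose a one-edge $\E$-splitting in which $V$ is elliptic and whose edge group has the least possible rank $k\geq1$. Suppose its orbit contains infinitely many distinct splittings $T_1,T_2,\dots$, each given one orbit of edges of length $1$. By (S3) there is a number $D$, independent of $i$, such that a nontrivial element fixes at most $D$ edges of $T_i$. Let $\lambda_i$ be the minimum over vertices of the largest displacement under a fixed basis, attained at $x_i$. In the two ultralimits below, $\free$ has no global fixed point. Each $g\in V$ fixes the midpoint of $[x_i,gx_i]$, so $V$ is elliptic in them by Serre's lemma.

Suppose first that $\lim_\omega\lambda_i=\infty$, and take the ultralimit of $(\lambda_i^{-1}T_i,x_i)$. We argue as in \cite{Sel}. Let $g\neq1$ fix an arc $I$, approximated by segments $I_i\subset T_i$. Since $g$ fixes at most $D$ edges, it is hyperbolic in $T_i$ with translation length $o(\lambda_i)$, and its axis contains all but $o(\lambda_i)$ of $I_i$. So $g$ fixes no tripod, and every root of $g$ fixes $I$. If $h$ also fixes $I$, then $[g,h]$ fixes more than $D$ edges of $T_i$ and is trivial. The minimal subtree of the limit is thus very small. Then $V$ is $\Zmax$-elliptic, a contradiction.

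So $\lim_\omega\lambda_i<\infty$, and the ultralimit of $(T_i,x_i)$ is a simplicial tree. Let $T'$ be its minimal subtree. For an edge $\epsilon=(\epsilon_i)$ of $T'$, Lemma~\ref{lem:limit} shows that $\free_\epsilon$ is a free factor of $\free_{\epsilon_i}$ for almost all $i$. So $T'$ is an $\E$-splitting, and minimality of $k$ gives $\free_\epsilon=\free_{\epsilon_i}$ for almost all $i$.

The tree $T'$ has only one orbit of edges. Indeed, given edges $\epsilon,\epsilon'$, write $\epsilon_i'=g_i\epsilon_i$. Then $g_i$ conjugates $\free_\epsilon$ to $\free_{\epsilon'}$ for almost all $i$. By (S3) the coset $g_i\free_\epsilon$ is almost always the same, so $\epsilon'$ is a translate of $\epsilon$. The vertex groups of $T'$ are finitely generated by (S2). Hence, for almost all $i$, the assignment $g\epsilon\mapsto g\epsilon_i$ extends to an equivariant simplicial map $T'\to T_i$. This map is bijective on edges, so it is an isomorphism. This contradicts the assumption that the $T_i$ are distinct.
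\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
Lemma~\ref{lem:bifree} gives (4)$\Rightarrow$(3), and (3)$\Rightarrow$(2)$\Rightarrow$(1) is clear. Assume (1), and let $\ffa$ be as in Theorem~\ref{thm:GH}. If $\ffa$ is sporadic, then $\Gamma$ virtually fixes a free splitting. Otherwise, after passing to finite index subgroups, we may apply Proposition~\ref{prop:V} and assume that $\Gamma$ preserves the conjugacy class of $V$. If the smallest free factor containing $V$ is proper, as it is when $\E=\E_0$, apply Proposition~\ref{prop:simple} to that factor. If not, apply Proposition~\ref{prop:rigid}; the group $V$ is not cyclic because $\ell$ is not periodic. This proves (4).

An element with a filling lamination is loxodromic on $\FS$. By Lemma~\ref{lem:bifree} no power of it fixes a bifree splitting, and the last statement follows.
\end{proof}

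The second statement of Theorem~\ref{thm:elements} is the case $\Gamma=\la\phi\ra$, in which orbits are bounded by Lemma~\ref{lem:strong} and Proposition~\ref{prop:bounded}. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) of Corollary~\ref{cor:threshold} also follow, since for $k\geq n-4$ the bifree splitting is an $\E_k$-splitting. Example~\ref{ex:threshold} gives (3)$\Rightarrow$(1).

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
Suppose $\Gamma$ has unbounded orbits in $\FE$ and no loxodromics. Its orbits in $\FS$ are unbounded, so by Theorem~\ref{thm:subgroups} it contains an element $\phi$ that is loxodromic on $\FS$. Its action on the hyperbolic graph $\mathcal Y$ of Proposition~\ref{prop:aligned} is unbounded and has no loxodromics, so it fixes a point of $\partial\mathcal Y$ \cite[\S8.2]{Gro}.

The map $\FS'\to\mathcal Y$ is onto on vertices and coarsely preserves alignment. By \cite[Theorem 3.2]{DT}, it identifies $\partial\mathcal Y$ equivariantly with the set of points of $\partial\FS'$ represented by quasigeodesic rays with unbounded image. So $\phi$ fixes such a point, which must be an endpoint of its axis. Thus $\phi$ has unbounded orbits in $\FE$. The proof of Theorem~\ref{thm:general}(1) then shows that $\phi$ is loxodromic, a contradiction.
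\end{proof}

\section{Examples}\label{sec:examples}

All our examples come from one construction. Write $\free=P*B$, where $B$ has basis $b_1,\dots,b_t$ and $t\geq2$. Choose $\Theta\in\Aut(P)$ and nontrivial elements $c_1,\dots,c_s\in P$, and let $C=\la\Theta^m(c_j):m\in\mathbb{Z},\ 1\leq j\leq s\ra$. Put
\[
u=b_2b_1\,(b_1c_1)\cdots(b_1c_s)\,(b_1b_3)\cdots(b_1b_t)\,b_1,
\]
and define $\Phi$ by
\[
\Phi|_P=\Theta,\qquad \Phi(b_1)=ub_1u,\qquad \Phi(b_2)=u,\qquad \Phi(b_i)=b_ib_1\quad(i\geq3).
\]
The image of $C*B$ contains $C$ and $u$, hence $b_1$, hence $b_3,\dots,b_t$, and finally $b_2$. So $\Phi$ is an automorphism that preserves $P$ and $C*B$.

Let $X$ be the Cayley tree for a basis extending that of $B$. Take $e=[1,b_1]$ and the lift $f(g)=u^{-1}\Phi(g)$. No letter $b_i$ cancels under iteration, so the construction of \S\ref{sec:lam} applies with the $b_i$ as top stratum and gives an attracting lamination $\Lambda$ of $\phi$. The words running from one occurrence of $b_1$ to the next in $ub_1u$ include $b_1$, all $b_1c_j$, and all $b_1b_i$ with $i\geq2$. So $K_\Lambda$ contains $B$ and the $c_j$. It therefore contains $u$, and \eqref{eq:ret} gives $\Phi(K_\Lambda)\leq K_\Lambda$. The leaf is a word in the $b_i$ and elements of $C$. Altogether,
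\begin{equation}\label{eq:example}
\la B,\ \Theta^m(c_j): m\geq0,\ 1\leq j\leq s\ra\ \leq\ K_\Lambda\ \leq\ C*B.
\end{equation}
In particular $K_\Lambda=C*B$ when $\Theta$ is the identity.

\begin{example}[Loxodromic on $\FE_{k-1}$ with a fixed point in $\FE_k$]\label{ex:strict}
Let $n\geq4$, $k\geq1$, $P=\la a,b\ra$ and $\Theta=\mathrm{id}$. Choose a proper subgroup $C<P$ of rank $k$ as follows. For $k=1$ take $\la[a,b]\ra$. For $k=2$ take $\la a,(ba)b(ba)^{-1}\ra$. For $k\geq3$ take a maximal subgroup of index $k-1$. In each case, every proper subgroup of $P$ containing $C$ has rank at least $k$.

Moreover, $P$ is elliptic in every $\E_{k-1}$-splitting in which $C$ is. For $k=1$ this holds because $[a,b]$ lies in no proper free factor of $P$, and for $k\geq3$ because $C$ has finite index. For $k=2$, note that $C$ surjects onto $H_1(P)$, while no vertex group of a one-edge free or cyclic splitting of $P$ does. This is clear for HNN extensions. In an amalgam one factor is cyclic, and killing the other leaves a nontrivial cyclic quotient.

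Suppose $C*B$ fixes a vertex $x$ of an $\E_{k-1}$-splitting. Then $P$ is elliptic and does not fix $x$. Let $\epsilon$ be the edge leaving the fixed set of $P$ in the direction of $x$. The group $P\cap\free_\epsilon$ is a proper subgroup of $P$ containing $C$, and it has rank less than $k$ by (S1). This is impossible. So $K_\Lambda$ is $\E_{k-1}$-filling, and $\phi$ is loxodromic on $\FE_{k-1}$. But $\phi$ fixes the vertex $P*_C(C*B)$ of $\FE_k$.
\end{example}

\begin{example}[The bound $n-4$ is optimal]\label{ex:threshold}
Let $n\geq5$ and $\free=A*B_1*B_2$, with $\rk B_i=2$ and $\rk A=n-4$. On each $A*B_i$ apply the construction with $P=C=A$ and $\Theta=\mathrm{id}$. The two automorphisms agree on $A$, so they define $\phi\in\Out(\free)$; compare \cite[Example 4.2]{HM19}. It fixes the bifree splitting $(A*B_1)*_A(A*B_2)$, so it has bounded orbits in every $\FE_k$.

For the restriction of $\phi$ to $A*B_i$, the group $K_\Lambda$ is all of $A*B_i$. By Theorem~\ref{thm:general}(1) and Lemma~\ref{lem:unfold}, this restriction has no periodic splitting over finitely generated groups. So both groups $A*B_i$ are elliptic in any $\phi$-periodic $\E_k$-splitting of $\free$. They fix different vertices, so $A$ fixes an edge and is a free factor of its stabilizer. Hence $k\geq n-4$.
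\end{example}

\begin{example}[Proof of Theorem~\ref{thm:general}(3)]
The Burns--Karrass--Solitar group $M$ is a semidirect product $P\rtimes\mathbb{Z}$ with $P$ free of rank two \cite{BKS}. Niblo and Wise \cite[Theorem 2]{NW} found a finitely generated proper subgroup $N<M$ that lies in no proper subgroup of finite index. Such a subgroup surjects onto $\mathbb{Z}$. So $N=\la z,c_1,\dots,c_s\ra$, where $z$ maps to a generator of $\mathbb{Z}$ and $c_j\in P$. Let $\Theta$ be conjugation by $z$, so that $C=N\cap P\neq P$, and apply the construction with $t=n-2$.

We claim that $\Lambda$ is $\E_\infty$-filling. If not, Lemma~\ref{lem:strong} and \eqref{eq:ret} place $K_\Lambda$ in a finitely generated proper subgroup $W$ of $\free$. Since $B\leq W$, the finitely generated group $W\cap P$ is proper in $P$. By M.~Hall's theorem it lies in a proper finite index subgroup $P'$ of $P$. By \eqref{eq:example}, $P'$ contains $\Theta^m(c_j)$ for all $m\geq0$. As $P'$ is $\Theta$-periodic, it contains $C$. Then $\bigl(\bigcap_m\Theta^m(P')\bigr)\rtimes\la z\ra$ is a proper finite index subgroup of $M$ containing $N$, a contradiction.

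On the other hand, every finitely generated subgroup of $K_\Lambda$ lies in $C'*B$ for some finitely generated $C'\leq C$. It is then elliptic in the $\E_\infty$-splitting $P*_{C'}(C'*B)$. So $\Lambda$ is filling but not strongly $\E_\infty$-filling, and $\phi$ has bounded orbits in $\FE_\infty$ by Proposition~\ref{prop:bounded}.

By Theorem~\ref{thm:elements}, this $\phi$ is loxodromic on every $\FE_k$ with $k$ finite, so it has no periodic vertex in $\FE_\infty$. Thus Theorem~\ref{thm:subgroups} also fails without a bound on ranks.
\end{example}

\end{document}
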